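\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}{\measuredangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\diag}{diag}
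\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{\bf Roughness of angular spectra of linear dynamical systems in discrete time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beyn and H\"uls proved that the outer angular spectrum of a linear nonautonomous difference equation is unchanged by summable perturbations if the system has a complete exponential dichotomy. We replace this hypothesis by a condition which is necessary and sufficient for the spectrum to persist in all kinematically similar systems. We do so for perturbations in $\ell^p$, $1\le p<\infty$, and for arbitrary null sequences. Every system splits into ordered irreducible blocks. The condition is that each block is either scalar or so degenerate that all its perturbed orbits merge in the mean. The ordering must be exponential if $p>1$, while no gap is needed if $p=1$. Necessity rests on a controllability theorem for irreducible blocks. We also obtain a converse of Levinson's theorem and explicit criteria for constant matrices, and we show that the angular spectrum is upper semicontinuous at constant matrices but not in general.
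\end{abstract}

\section{Introduction}\label{sec1}

In this paper we determine the linear dynamical systems in discrete time whose angular spectrum is insensitive to decaying perturbations. We consider
\begin{equation}\label{eq:sys}
u_{n+1}=A_nu_n,\qquad A_n\in\R^{d,d},\quad n\in\N_0,
\end{equation}
and call $A=(A_n)$ a \emph{system} if all $A_n$ are invertible and $\sup_n(\|A_n\|+\|A_n^{-1}\|)<\infty$. We write $\Phi(n,m)$ for the solution operator and $\Phi_n=\Phi(n,0)$. An \emph{orbit} of $A$ is a sequence $V=(V_n)$, $V_n=\Phi_nV_0$, in the Grassmannian $\cG(s,d)$. With $\ang$ denoting the largest principal angle, the \emph{outer angular spectrum} is
\[
\Sigma_s(A)=\cl\bigcup_{V\text{ orbit of }A}\Big[\varliminf_{N\to\infty}\alpha_N(V),\varlimsup_{N\to\infty}\alpha_N(V)\Big],
\qquad \alpha_N(V)=\frac1N\sum_{n<N}\ang(V_n,V_{n+1}).
\]
Extreme values of these averages were studied in \cite{BFH,BH22,BH23}. The spectrum is due to Beyn and H\"uls \cite{BH24}, who recently used it to visualize rotation in nonlinear systems \cite{BH26}.

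Their main theorem in \cite{BH24} concerns systems with a \emph{complete exponential dichotomy} (CED). This means that there are invariant complementary projectors $\cP_{n,k}$ and distinct rates $\lambda_k>0$ with
\begin{equation}\label{eq:ced}
\|\Phi(n,m)\cP_{m,k}\|\le K\lambda_k^{n-m}\qquad\text{for all }n,m\in\N_0 .
\end{equation}
For such systems, $\sum_n\|\tilde A_n-A_n\|<\infty$ implies $\Sigma_s(\tilde A)=\Sigma_s(A)$. The authors expected that little can be gained in these hypotheses, and they left open whether $\Sigma_s$ is upper semicontinuous.

The spectrum depends on the coordinates, whereas a CED does not. The theorem of \cite{BH24} therefore gives persistence in every system kinematically similar to $A$. We call this property \emph{$1$-roughness}. We speak of \emph{$p$-roughness} if the perturbations range over $\ell^p$, and of \emph{$\infty$-roughness} if they range over all null sequences. We have two aims:
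\begin{itemize}
\item[-] Find a necessary and sufficient condition for $p$-roughness, for every system, every $s$ and every $1\le p\le\infty$.
\item[-] Evaluate it for special classes of systems, and decide the question of upper semicontinuity.
\end{itemize}

In Section \ref{sec2} we bring an arbitrary system to a block diagonal normal form with ordered irreducible blocks. Our main result, Theorem \ref{thm:main} in Section \ref{sec3}, states that $p$-roughness holds if and only if every block is \emph{synchronizing}: any two of its perturbed orbits are asymptotic in the mean. Scalar blocks have this property trivially, and Jordan blocks have it as well. For necessity we show that an irreducible block, after a preliminary perturbation, can be steered close to any matrix of determinant one at arbitrarily small cost (Proposition \ref{prop:control}). Unless the block is synchronizing, this lets us drive all orbits away from a prescribed one (Proposition \ref{prop:collapse}). Suitable coordinates then reveal the loss in the spectrum (Proposition \ref{prop:detect}).

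Section \ref{sec4} treats special classes. The spectrum is $1$-rough whenever the singular values of $\Phi$ are multiplicative up to bounded factors (Corollary \ref{cor:levinson}). This includes all CEDs, but requires neither exact rates nor spectral gaps. For a constant matrix, $1$-roughness holds exactly if the part belonging to each circle $|z|=\lambda$ is semi-simple or a single Jordan block (Corollary \ref{cor:const}). For a CED, summability can be relaxed to some $p>1$ only if all fibers are one-dimensional, and then every null sequence is admissible.

In Section \ref{sec5} we keep the coordinates fixed. Our condition is then sufficient but not necessary, and Example \ref{ex:skew} shows that no condition invariant under kinematic similarity can be both. In this setting we obtain an exact criterion only for constant matrices and $p>1$: the spectrum persists if and only if it is finite. We also prove upper semicontinuity at constant matrices (Theorem \ref{thm:fixed}) and disprove it for systems with a CED (Example \ref{ex:reflect}).

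Several ingredients are known. Sufficiency for scalar blocks and $p=1$ is in essence Levinson's theorem \cite{L48} in the discrete form of Benzaid and Lutz \cite{BL87}. The ordering used for $p>1$ is exponential separation \cite{P82}, also called domination, and Lemma \ref{lem:defect} is a nonexponential counterpart of its characterization by singular values in \cite{BG09}. Lemma \ref{lem:trace} adapts the trace spaces of \cite{BH22}. Lemmas \ref{lem:gap} and \ref{lem:exchange} are summable variants of Millionshchikov's rotation method \cite{M69,CKS} and of the exchange of directions in \cite{BV05}. For the action of the Jordan decomposition on Grassmannians we follow \cite{FPS}.

\section{Basic definitions and properties}\label{sec2}

We use the Euclidean and the spectral norm. The letter $C$ stands for constants that do not depend on time.

\subsection{Orbits, perturbations and kinematic similarity}

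The angle $\ang$ is a metric on $\cG(s,d)$, and $\sin\ang(V,W)=\max\{\dist(v,W):v\in V,\|v\|=1\}$; see \cite{BH23,BH26}. For invertible $S$ this gives
\begin{equation}\label{eq:lip}
\sin\ang(SV,SW)\le\|S\|\,\|S^{-1}\|\sin\ang(V,W),\qquad \sin\ang(SV,V)\le\|S-I\| .
\end{equation}
Let $V=\bigoplus V^k$ and $W=\bigoplus W^k$ split along an orthogonal decomposition of $\R^d$. Then
\begin{equation}\label{eq:split}
\ang(V,W)=\begin{cases}\max_k\ang(V^k,W^k),&\text{if }\dim V^k=\dim W^k\text{ for all }k,\\ \pi/2,&\text{otherwise.}\end{cases}
\end{equation}
For two sequences in $\cG(s,d)$ put $\rho_N(V,W)=\frac1N\sum_{n<N}\ang(V_n,W_n)$. We call them \emph{asymptotic} if $\ang(V_n,W_n)\to0$, and \emph{asymptotic in the mean} if $\rho_N(V,W)\to0$. The triangle inequality yields
\begin{equation}\label{eq:alpharho}
|\alpha_N(V)-\alpha_N(W)|\le2\rho_N(V,W)+\frac{\pi}{2N}.
\end{equation}

Let $\cE_p=\ell^p$ for $1\le p<\infty$, and let $\cE_\infty$ be the space of null sequences with the supremum norm. A system $\tilde A$ is a \emph{$p$-perturbation} of $A$ if $\tilde A-A\in\cE_p$. Its solution operator is written $\tilde\Phi$. Altering finitely many matrices of a system does not affect $\Sigma_s$.

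A \emph{kinematic transformation} is a bounded sequence $Q=(Q_n)$ of matrices with bounded inverses. It takes $A$ to the \emph{kinematically similar} system $Q\cdot A=(Q_{n+1}A_nQ_n^{-1})$, whose orbits are the sequences $(Q_nV_n)$. It preserves $p$-perturbations and, by \eqref{eq:lip}, both kinds of asymptotics.

\begin{lemma}\label{lem:unip}
If $P$ is unipotent, then $P^nU$ converges to a $P$-invariant subspace for every $U\in\cG(s,d)$. If $P$ is a single Jordan block, the limit does not depend on $U$.
\end{lemma}
\begin{proof}
A Pl\"ucker vector of $P^nU$ is a polynomial in $n$, so its direction converges. The limit is fixed by $P$. A single Jordan block has only one invariant subspace of each dimension.
\end{proof}

\subsection{Separation and normal forms}

For a block diagonal system $A=\diag(A^1,\dots,A^\varkappa)$ with block sizes $d_k$ and solution operators $\Phi^k$, put
\[
\gamma_{ij}(n,m)=\|\Phi^j(n,m)\|\,\|\Phi^i(m,n)\|,\qquad n,m\in\N_0 .
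\]
This is the norm of the map $Z\mapsto\Phi^j(n,m)Z\Phi^i(m,n)$. We have
\begin{equation}\label{eq:submult}
\gamma_{ij}(n,l)\le\gamma_{ij}(n,m)\gamma_{ij}(m,l),\qquad \gamma_{ij}(n,m)\le\gamma_{ik}(n,m)\gamma_{kj}(n,m).
\end{equation}

\begin{definition}
A block diagonal system is \textbf{$p$-separated} if there is $K\ge1$ with
\[
\gamma_{ij}(n,m)\le Kq^{n-m}\qquad(i<j,\ n\ge m),
\]
where $q=1$ if $p=1$, and $q$ is some number in $(0,1)$ if $p>1$. A system is \textbf{$p$-irreducible} if it is not kinematically similar to a $p$-separated system with at least two blocks. A \textbf{$p$-normal form} of $A$ is a kinematically similar $p$-separated system all of whose blocks are $p$-irreducible.
\end{definition}

Every system has a $p$-normal form. Indeed, if a block is reducible we split it. The solution operators of its parts are bounded by a multiple of its own in both time directions, so the parts remain separated from the other blocks. The process stops after at most $d-1$ steps.

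Let $\sigma_1\ge\dots\ge\sigma_d$ denote singular values and put $\omega_r=\sigma_1\cdots\sigma_r$, the norm of the $r$-th exterior power. We define the \emph{defect}
\[
D_r(l,m,n)=\frac{\omega_r(\Phi(n,m))\,\omega_r(\Phi(m,l))}{\omega_r(\Phi(n,l))}\ge1,\qquad l\le m\le n .
\]
Kinematic transformations change $\omega_r(\Phi(n,m))$ and $D_r$ by bounded factors. For $A=\diag(A^1,A^2)$ with $d_1=r$, comparing products of singular values gives
\begin{equation}\label{eq:omega}
\max\{1,\gamma_{12}(n,m)\}\le\frac{\omega_r(\Phi(n,m))}{|\det\Phi^1(n,m)|}\le\max\{1,\gamma_{12}(n,m)\}^r .
\end{equation}

\begin{lemma}\label{lem:defect}
For $0<r<d$ the following are equivalent.
\begin{itemize}
\item[(i)] $A$ is kinematically similar to a $1$-separated system $\diag(A^1,A^2)$ with $d_1=r$.
\item[(ii)] $D_r(l,m,n)$ is bounded for $l\le m\le n$.
\item[(iii)] $D_r(0,m,n)$ is bounded for $m\le n$.
\end{itemize}
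\end{lemma}
\begin{proof}
By \eqref{eq:omega}, (i) implies (ii), and (ii) implies (iii). Assume $D_r(0,m,n)\le K$. Write $\vol(M|U)$ for the factor by which $M$ expands volumes in $U$. It is at most $\omega_r(M)$ if $\dim U=r$, and at least $|\det M|/\omega_r(M)$ if $\dim U=d-r$. Let $U$ be spanned by $r$ leading right singular vectors of $\Phi_N$. For $n\le N$ the factorization $\Phi_N=\Phi(N,n)\Phi_n$ gives
\begin{align*}
\vol(\Phi_n|U)&\ge\frac{\omega_r(\Phi_N)}{\omega_r(\Phi(N,n))}\ge\frac{\omega_r(\Phi_n)}{K},\\
\vol(\Phi_n|U^\perp)&\le\frac{|\det\Phi_N|}{\omega_r(\Phi_N)}\cdot\frac{\omega_r(\Phi(N,n))}{|\det\Phi(N,n)|}\le K\frac{|\det\Phi_n|}{\omega_r(\Phi_n)} .
\end{align*}
Letting $N\to\infty$ along a subsequence, we find one subspace $U$ for which the outer bounds hold for all $n$. Let the columns of $Q_n$ be orthonormal bases of $\Phi_nU$ and of $\Phi_nU^\perp$. Then
\[
|\det Q_n|=\frac{|\det\Phi_n|}{\vol(\Phi_n|U)\vol(\Phi_n|U^\perp)}\ge\frac1K .
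\]
Hence $Q$ is a kinematic transformation and $A=Q\cdot\diag(A^1,A^2)$. For $n\ge m$,
\[
|\det\Phi^1(n,m)|=\frac{\vol(\Phi_n|U)}{\vol(\Phi_m|U)}\ge\frac{\omega_r(\Phi_n)}{K\omega_r(\Phi_m)}\ge\frac{\omega_r(\Phi(n,m))}{K^2}.
\]
The left inequality of \eqref{eq:omega} now shows that $\gamma_{12}(n,m)$ is bounded for $n\ge m$.
\end{proof}

\subsection{Clusters and split orbits}

In a $1$-normal form, blocks of comparable growth are necessarily scalar.

\begin{lemma}\label{lem:strict}
Let $A$ be a $1$-normal form and $j=i+1$. Then either $\gamma_{ij}(n,0)\to0$, or $d_i=d_j=1$ and $\gamma_{ij}$ is bounded on $\N_0\times\N_0$.
\end{lemma}
\begin{proof}
Write $\gamma=\gamma_{ij}$ and suppose $\gamma(n,0)\not\to0$. Since $\gamma(n,0)\le K\gamma(m,0)$ for $n\ge m$, there is $c>0$ with $c\le\gamma(n,0)\le K$ for all $n$. For $n\ge m$ we get
\[
\|\Phi^j(n,m)\|\le\frac{K}{\|\Phi^i(m,n)\|}\le K\frac{\|\Phi^i(0,m)\|}{\|\Phi^i(0,n)\|}
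=K\frac{\gamma(m,0)}{\gamma(n,0)}\frac{\|\Phi^j_n\|}{\|\Phi^j_m\|}\le\frac{K^2}{c}\frac{\|\Phi^j_n\|}{\|\Phi^j_m\|}.
\]
So $D_1(0,m,n)$ is bounded for the irreducible block $A^j$, and Lemma \ref{lem:defect} forces $d_j=1$. Passing to inverse transposes reverses the order of the blocks and preserves $\gamma$ and irreducibility. Hence $d_i=1$ too, and $\gamma(n,m)=\gamma(n,0)/\gamma(m,0)\le K/c$ for all $n,m$.
\end{proof}

For $p=1$ we merge consecutive blocks of a normal form whenever the second alternative holds, and we call the resulting blocks \emph{clusters}. A cluster is \emph{neutral} if it is made of scalar blocks. Every other cluster is a single block. For $p>1$ every block is a cluster, and none is called neutral. If $i,j$ now number the clusters, the system is still $p$-separated, and Lemma \ref{lem:strict} and \eqref{eq:submult} give
\begin{equation}\label{eq:strict}
\lim_{n\to\infty}\gamma_{ij}(n,m)=0\qquad(i<j,\ m\in\N_0).
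\end{equation}
Moreover, $\gamma_{ii}$ is bounded on $\N_0\times\N_0$ for each neutral cluster.

An orbit of a block diagonal system is \emph{split} if it is a direct sum of orbits of the blocks.

\begin{lemma}\label{lem:trace}
If a block diagonal system satisfies $\gamma_{ij}(n,0)\to0$ for all $i<j$, then every orbit is asymptotic to a split orbit.
\end{lemma}
\begin{proof}
Let $\cW^k$ be the coordinate space of block $k$. Let $U^k$ be the orthogonal projection of $V_0\cap\bigoplus_{j\ge k}\cW^j$ to $\cW^k$, and put $U=\bigoplus U^k$. Right inverses of these projections give a strictly lower block triangular matrix $Z$ with $V_0=(I+Z)U$. Then $V_n=(I+\Phi_nZ\Phi_n^{-1})\Phi_nU$ and $\Phi_nZ\Phi_n^{-1}\to0$. Now use \eqref{eq:lip}.
\end{proof}

\section{Perturbation theory and the roughness theorem}\label{sec3}

\subsection{Synchronizing blocks and the main result}

\begin{definition}
The spectrum $\Sigma_s$ is \textbf{$p$-rough} at $A$ if $\Sigma_s(Q\cdot\tilde A)=\Sigma_s(Q\cdot A)$ for every $p$-perturbation $\tilde A$ of $A$ and every kinematic transformation $Q$.

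A system $A$ in $\R^d$ is \textbf{$p$-synchronizing} in dimension $t$ if any two orbits in $\cG(t,d)$, of the same or of different $p$-perturbations of $A$, are asymptotic in the mean.
\end{definition}

Synchronization holds trivially for $t\in\{0,d\}$, and hence for scalar systems. For $0<t<d$ it is a strong degeneracy, which fails as soon as two orbits keep a positive distance.

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$ and $1\le s\le d-1$. Let $A$ be any system and $\diag(A^1,\dots,A^\varkappa)$ a $p$-normal form of $A$ with block sizes $d_k$. Then the following are equivalent.
\begin{itemize}
\item[(a)] $\Sigma_s$ is $p$-rough at $A$.
\item[(b)] Each block $A^k$ is $p$-synchronizing in every dimension $t$ with
\begin{equation}\label{eq:range}
\max\{0,s-d+d_k\}\le t\le\min\{s,d_k\}.
\end{equation}
\item[(c)] For every $p$-perturbation $\tilde A$, each orbit in $\cG(s,d)$ of either of the systems $A$, $\tilde A$ is asymptotic in the mean to an orbit of the other.
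\end{itemize}
\end{theorem}

By (c) and \eqref{eq:alpharho}, all outer angular values of \cite{BFH,BH24} then persist as well. If (b) fails, we shall see that already $\min\Sigma_s$ changes in suitable coordinates. The proof is completed in Section \ref{sec:proof}.

\subsection{Decoupling of the perturbed system}

The first step is a Lyapunov--Perron argument of the kind used in asymptotic integration.

\begin{proposition}\label{prop:decouple}
Let $A$ be a $p$-normal form, with blocks merged into clusters.
\begin{itemize}
\item[(i)] Every $p$-perturbation has the form $\tilde A=Q\cdot(A+F)$, where $Q_n\to I$ and $F\in\cE_p$ is block diagonal and vanishes on the neutral clusters.
\item[(ii)] Every block diagonal $p$-perturbation $A+F$ is $p$-separated and satisfies \eqref{eq:strict}.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Put $E=\tilde A-A$. Let $\Pi$ keep the diagonal blocks of a matrix that belong to non-neutral clusters, and set all other blocks to zero. We seek $Q_n=I+X_n$ with $\Pi X_n=0$, and put $F_n=\Pi(E_nQ_n)$. The relation $\tilde A_nQ_n=Q_{n+1}(A_n+F_n)$ becomes
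\begin{equation}\label{eq:X}
X_{n+1}=A_nX_nA_n^{-1}+G_n,\qquad G_n=(E_nQ_n-F_n-X_{n+1}F_n)A_n^{-1}.
\end{equation}
Note that $\Pi G_n=0$. For a given sequence $(G_n)_{n\ge L}\in\cE_p$ with $\Pi G_n=0$, we solve the first equation blockwise by
\[
X_n^{ji}=\begin{cases}\phantom{-}\sum_{L\le m<n}\Phi^j(n,m+1)G_m^{ji}\Phi^i(m+1,n),&j>i,\\[1mm]
-\sum_{m\ge n}\Phi^j(n,m+1)G_m^{ji}\Phi^i(m+1,n),&j<i,\text{ or }j=i\text{ neutral}.\end{cases}
\]
Each term has norm at most $Cq^{|n-m-1|}\|G_m\|$. Thus $\sup_n\|X_n\|\le C\|G\|_{\cE_p}$, with $C$ independent of $L$. Also $X_n\to0$. For $p>1$ this holds because $q<1$ and $G_m\to0$. For $p=1$ it follows from \eqref{eq:strict} and dominated convergence.

On the ball $\sup_{n\ge L}\|X_n\|\le\frac12$, both $\|G_n\|$ and the Lipschitz constant of $X\mapsto G_n$ are at most $C\|E_n\|$. The $\cE_p$-norm of $(E_n)_{n\ge L}$ tends to zero as $L\to\infty$. For large $L$ the contraction principle therefore solves \eqref{eq:X} on $n\ge L$, with $X_n\to0$. For $n<L$ put $F_n=0$ and $Q_n=\tilde A_n^{-1}Q_{n+1}A_n$.

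(ii) The maps $Z\mapsto A_n^jZ(A_n^i)^{-1}$ differ from their perturbed versions by at most $C\|F_n\|$. Variation of constants gives, for $i<j$ and $n\ge m$,
\[
\tilde\gamma_{ij}(n,m)\le\gamma_{ij}(n,m)+C\sum_{m\le k<n}\gamma_{ij}(n,k+1)\|F_k\|\,\tilde\gamma_{ij}(k,m).
\]
By Gronwall's lemma, $\tilde\gamma_{ij}(n,m)\le Kq^{n-m}\exp(C\sum_{m\le k<n}\|F_k\|)$. For $p>1$ this decays exponentially in $n-m$, because $F_k\to0$. For $p=1$ it is bounded, and dominated convergence in the displayed inequality gives \eqref{eq:strict}.
\end{proof}

\begin{remark}\label{rem:small}
Let $p>1$, and let $E$ be merely bounded with $\delta=\sup\|E_n\|$ small. The same proof works with $L=0$. It gives $\|Q_n-I\|+\|F_n\|\le C\delta$, and $A+F$ is again $p$-separated.
\end{remark}

\begin{corollary}\label{cor:irred}
A $p$-perturbation of a $p$-irreducible system is $p$-irreducible.
\end{corollary}
\begin{proof}
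By symmetry it suffices to show that reducibility persists. Take a normal form with at least two blocks. If there are at least two clusters, apply both parts of Proposition \ref{prop:decouple}. Otherwise there is one neutral cluster, and the perturbed system is kinematically similar to the given one.
\end{proof}

\subsection{Controllability of irreducible systems}

In this subsection $d\ge2$. We first reduce to the case $p=1$.

\begin{lemma}\label{lem:pto1}
If $p>1$, every $p$-irreducible system has a $p$-perturbation which is $1$-irreducible.
\end{lemma}
\begin{proof}
Fix $0<r<d$. We claim that there are arbitrarily late times $l\le m\le n$, and perturbations supported in $[l,n)$ of arbitrarily small $\cE_p$-norm, for which $D_r(l,m,n)$ is arbitrarily large. The lemma then follows from Lemma \ref{lem:defect}, by placing such perturbations with norms at most $2^{-k}$ and defects at least $k$ on disjoint intervals, with $r$ varying cyclically.

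If $D_r$ is unbounded for $A$, it is unbounded on $l\ge L$ for every $L$, and no perturbation is needed. Otherwise we may assume that $A=\diag(A^1,A^2)$ is $1$-separated with $d_1=r$. It is not $p$-separated. So for each $T\in\N$ there are arbitrarily large $l$ with $\gamma_{12}(l+2T,l)\ge\frac12$, since otherwise \eqref{eq:submult} would give exponential decay. Put $m=l+T$ and $n=l+2T$. Then $\gamma_{12}(n,m)\ge1/(2K)$.

Multiply $A^1_k$ by $T^{1/T}$ for $l\le k<m$, and by $T^{-1/T}$ for $m\le k<n$. This leaves $\Phi(n,l)$ unchanged and multiplies $\gamma_{12}(n,m)$ by $T$. By \eqref{eq:omega} the new defect is at least $T/(2K^{r+1})$. The norm of the perturbation is $O(T^{1/p-1}\log T)$. Letting $T\to\infty$ proves the claim.
\end{proof}

A \emph{kick} at time $m$ replaces $A_m$ by $A_mR$, where the \emph{cost} $\|R-I\|$ is less than $1$. Kicks $R_1,\dots,R_k$ at times $m_1<\dots<m_k$ lead to
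\[
\tilde\Phi_n=\Phi_nY\quad(n>m_k),\qquad Y=(\Phi_{m_k}^{-1}R_k\Phi_{m_k})\cdots(\Phi_{m_1}^{-1}R_1\Phi_{m_1}).
\]
We say that the kicks \emph{produce} $Y$. Note that $\det Y>0$. For $0<\delta\le1$, let $\cR_A(\delta,\mathcal I)$ be the set of matrices produced by finitely many kicks at times in $\mathcal I$ with total cost less than $\delta$. Put
\[
\cS(A)=\bigcap_{\delta,L}\cl\cR_A(\delta,[L,\infty)).
\]
This is a closed semigroup, because one series of kicks can be followed by a later one. If finitely many kicks turn $A$ into $\tilde A$ and produce $Y$, then $\cS(\tilde A)=Y^{-1}\cS(A)Y$.

\begin{lemma}\label{lem:gap}
Let $A$ be $1$-irreducible, $0<\delta<1$, $L\in\N$ and $\Gamma>1$. There is a kick of cost $\delta$ at some time $m\ge L$, and there is $n>m$, such that $\sigma_1(\tilde\Phi_n)\ge\Gamma\|\Phi_n\|$ and $\sigma_2(\tilde\Phi_n)\le\|\Phi_n\|$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:defect}, $D_1(0,m,n)$ is unbounded. It is at most $\|\Phi_m\|\|\Phi_m^{-1}\|$, so we can choose $n>m\ge L$ with $\delta D_1(0,m,n)\ge\Gamma+1$. Take unit vectors $x,y$ with $\|\Phi(n,m)x\|=\|\Phi(n,m)\|$ and $\|y^\top\Phi_m\|=\|\Phi_m\|$, and let $R=I+\delta xy^\top$. Then $\tilde\Phi_n-\Phi_n$ has rank one and norm $\delta D_1(0,m,n)\|\Phi_n\|$. Both inequalities follow.
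\end{proof}

\begin{lemma}\label{lem:exchange}
Let $A$ be $1$-irreducible and $\R^d=U\oplus S$ with $U,S\ne\{0\}$. For all $0<\delta<1$ and $L$ there is $Y\in\cR_A(\delta,[L,\infty))$ with $YU\cap S\ne\{0\}$.
\end{lemma}
\begin{proof}
Write $|x|_n=\|\Phi_nx\|$. If $|y-x|_m<|x|_m$, a kick at time $m$ with $R-I$ of rank at most one and cost $|y-x|_m/|x|_m$ produces a matrix that maps $x$ to $y$.

Suppose the assertion fails, and let $u\in U$, $z\in S$ be nonzero. Considering a single kick, we see that $|z-u|_m\ge\delta|u|_m$ for $m\ge L$. So the smallest angle between $\Phi_mU$ and $\Phi_mS$ is bounded away from zero. Next let $L\le m<n$, and scale $z$ so that $|z|_m=\frac\delta2|u|_m$. The two steps $u\mapsto u+z\mapsto z$ at times $m$ and $n$ would cost $\frac\delta2+|u|_n/|u+z|_n$. This must be at least $\delta$. Hence $|z|_n\le\frac3\delta|u|_n$, that is,
\[
\frac{|z|_n}{|z|_m}\le\frac{6}{\delta^2}\,\frac{|u|_n}{|u|_m}.
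\]
This inequality does not depend on the scaling of $z$. Orthonormal bases of $\Phi_nU$ and $\Phi_nS$ therefore transform $A$ into a $1$-separated system with two blocks, a contradiction.
\end{proof}

\begin{proposition}[Controllability]\label{prop:control}
Every $p$-irreducible system has a $p$-perturbation $A'$ with $\mathrm{SL}(d,\R)\subseteq\cS(A')$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:pto1} we may assume that the given system $A$ is $1$-irreducible. For a row vector $\xi$ consider the group $\cH_\xi=\{I+v\xi:\ \xi v=0\}$, and put
\[
\Xi(A)=\{\xi:\ \cH_\xi\subseteq\cS(A)\}.
\]
This is a linear space. Indeed, if $\xi,\xi'\in\Xi(A)$ are independent, choose $v$ with $\xi v=1$ and $\xi'v=0$. Then $g=I+v\xi'\in\cH_{\xi'}$ and $g^{-1}\cH_\xi g=\cH_{\xi g}=\cH_{\xi+\xi'}$. Similarly, finitely many kicks that produce $Y$ change $\Xi(A)$ to $\Xi(A)Y$.

We show that if $k=\dim\Xi(A)<d$, then some $1$-perturbation $A'$ has $\dim\Xi(A')>k$. By Corollary \ref{cor:irred} this step can be repeated until $\Xi(A')$ contains all row vectors. Then $\cS(A')$ contains all transvections, and these generate $\mathrm{SL}(d,\R)$.

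Call a unit row vector $\xi$ \emph{$j$-free} on $[L,L')$ if every $I+v\xi\in\cH_\xi$ with $\|v\|\le j$ lies within $1/j$ of $\cR(1/j,[L,L'))$. This depends only on the system before time $L'$.

\emph{Claim.} Let $G$ be a space of row vectors of dimension $d-k$, and let $j,L\in\N$. There are $L'$ and kicks in $[L,L')$ of total cost at most $2^{-j}$, after which some unit vector $\xi\in G$ is $j$-free on $[L,L')$.

If $k=0$, apply Lemma \ref{lem:gap} with $\Gamma=2j^2$, and let $\xi^\top$ be a leading right singular vector of $\tilde\Phi_n$. For $\xi v=0$ and $\|v\|\le j$ we have
\[
\|\tilde\Phi_nv\xi\tilde\Phi_n^{-1}\|\le j\,\sigma_2(\tilde\Phi_n)/\sigma_1(\tilde\Phi_n)<1/j .
\]
So one kick of the new system at time $n$, of cost less than $1/j$, produces $I+v\xi$.

Let $k\ge1$. If $G\cap\Xi(A)=\{0\}$, the annihilators $U$ of $G$ and $S$ of $\Xi(A)$ are complementary. Lemma \ref{lem:exchange} gives kicks of cost less than $2^{-j}$ which produce $Y$ with $U\cap Y^{-1}S\ne\{0\}$. Then $U+Y^{-1}S\ne\R^d$, which means $G\cap\Xi(A)Y\ne\{0\}$. So, with or without kicks, we reach a system $\tilde A$ for which $G\cap\Xi(\tilde A)$ contains a unit vector $\xi$. By compactness of $\{v:\xi v=0,\ \|v\|\le j\}$, it is $j$-free on a finite interval $[L,L')$. This proves the claim.

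Finitely many kicks change neither irreducibility nor $\dim\Xi$. We can therefore apply the claim for $j=1,2,\dots$ on successive disjoint intervals, letting $G$ run cyclically through the coordinate subspaces of dimension $d-k$. We obtain a $1$-perturbation $A'$ and unit vectors $\xi_j$, each $j$-free for $A'$ on the $j$-th interval.

Every accumulation point $\xi$ of $(\xi_j)$ lies in $\Xi(A')$. Indeed, if $\xi v=0$ and $v_j$ is the orthogonal projection of $v$ to $\ker\xi_j$, then $I+v_j\xi_j\to I+v\xi$ along a subsequence. Thus $\Xi(A')$ meets every coordinate subspace of dimension $d-k$ nontrivially. No space of dimension at most $k$ does this, so $\dim\Xi(A')>k$.
\end{proof}

\subsection{Loss of an orbit and its detection}

\begin{proposition}\label{prop:collapse}
Let $A$ be $p$-irreducible and not $p$-synchronizing in dimension $t$. Then there are $p$-perturbations $\hat A$ and $\tilde A$, an orbit $W$ of $\hat A$ in $\cG(t,d)$, times $N_k\to\infty$ and $c\in(0,\frac\pi2)$ such that
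\begin{equation}\label{eq:lost}
\varliminf_{k\to\infty}\rho_{N_k}(V,W)\ge c\qquad\text{for every orbit $V$ of }\tilde A .
\end{equation}
\end{proposition}
\begin{proof}
Necessarily $0<t<d$. There are $c>0$ and two orbits of $p$-perturbations whose mean distance $\rho_N$ is at least $6c$ for all $N$ in an infinite set $\cN$. Let $A'$ be as in Proposition \ref{prop:control}, with solution operator $\Phi'$. Write $\Phi'U$ for the orbit $(\Phi'_nU)$.

\emph{Step 1: an open set of orbits of $A'$ stays away from one of the two.} Let $M_n$ be the $t$-th exterior power of $\Phi'_n$, scaled to norm one. Let $\mu_N$ be the empirical measure of $M_0,\dots,M_{N-1}$. After shrinking $\cN$, the measures $\mu_N$, $N\in\cN$, converge weakly to a probability measure $\mu$ on the unit sphere of operators.

For $M\ne0$ the polynomial map $(v_1,\dots,v_t)\mapsto M(v_1\wedge\dots\wedge v_t)$ is nonzero, so it vanishes only on a Lebesgue null set. By Fubini's theorem there is $U^*\in\cG(t,d)$ whose unit Pl\"ucker vector $u^*$ satisfies $\mu\{M:Mu^*=0\}=0$. One of our two orbits, say $W$, satisfies $\rho_N(\Phi'U^*,W)\ge3c$ for infinitely many $N\in\cN$. We discard the other $N$, and let $\hat A$ be the perturbation to which $W$ belongs.

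Put $\eps=c/\pi$. Choose $\eta>0$ such that the closed set $\{M:\|Mu^*\|\le\eta\}$ has $\mu$-measure less than $\eps$. Its $\mu_N$-measure is then less than $\eps$ for large $N\in\cN$. Let $\mathcal O$ be the neighborhood of $U^*$ formed by the subspaces $U$ with a Pl\"ucker vector $u$ such that $\|u-u^*\|<\eps\eta$.

If $\|M_nu^*\|>\eta$, the lines through $M_nu$ and $M_nu^*$ make an angle of at most $\frac\pi2\eps$. The cosine of this angle is the product of the cosines of all principal angles between $\Phi'_nU$ and $\Phi'_nU^*$. Hence $\ang(\Phi'_nU,\Phi'_nU^*)\le\frac\pi2\eps$ for these $n$, and $\rho_N(\Phi'U,\Phi'U^*)\le\pi\eps=c$. After discarding finitely many $N$ we have
\begin{equation}\label{eq:open}
\rho_N(\Phi'U,W)\ge2c\qquad\text{for all }U\in\mathcal O,\ N\in\cN .
\end{equation}

\emph{Step 2: all orbits are steered into this set.} Let $J$ be a unipotent matrix with a single Jordan block whose invariant $t$-plane is $U^*$. We kick $A'$ inductively, starting with $N_0=0$ and $Y_0=I$.

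Suppose the kicks before time $N_{k-1}$ produce $Y_{k-1}$, and put $\beta_k=(\det Y_{k-1})^{1/d}$. Then $\beta_kJ^kY_{k-1}^{-1}\in\mathrm{SL}(d,\R)\subseteq\cS(A')$. So there are further kicks in some interval $[N_{k-1},L_k)$, of total cost less than $2^{-k}$, such that all kicks together produce a matrix $Y_k$ with $\|\beta_k^{-1}Y_kJ^{-k}-I\|\le1/k$. Choose $N_k\in\cN$ with $N_k\ge kL_k$.

The resulting system $\tilde A$ is a $1$-perturbation of $A'$, and $\tilde\Phi_n=\Phi'_nY_k$ for $L_k\le n\le N_k$. For every $V_0\in\cG(t,d)$ we have $Y_kV_0\to U^*$, by Lemma \ref{lem:unip} and \eqref{eq:lip}. Hence $Y_kV_0\in\mathcal O$ for large $k$, and \eqref{eq:open} gives $\rho_{N_k}(V,W)\ge2c-\pi/(2k)$.
\end{proof}

Property \eqref{eq:lost} concerns only the times $N_k$, whereas the spectrum involves all times. We now choose coordinates in which every subspace rotates, except during a period after each $N_k$ in which $W$ is at rest.

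\begin{proposition}\label{prop:detect}
Let $1\le s\le d-1$, and let $\hat A$, $\tilde A$ be systems with $\tilde A_n-\hat A_n\to0$. Suppose that an orbit $W$ of $\hat A$ in $\cG(s,d)$ satisfies \eqref{eq:lost} for some $c>0$ and $N_k\to\infty$. Then there is a kinematic transformation $Q$ with
\[
\min\Sigma_s(Q\cdot\hat A)<\min\Sigma_s(Q\cdot\tilde A).
\]
\end{proposition}
\begin{proof}
After an orthogonal kinematic transformation, $W_n=W^*$ is constant. We may assume that the $N_k$ are multiples of $3$. Let $J$ be a unipotent single Jordan block whose invariant $s$-plane is $W^*$.

For an orbit $V$ of $\tilde A$, \eqref{eq:lip} gives $\ang(V_{n+1},W^*)\le C\ang(V_n,W^*)+o(1)$. Thus
\[
\sum_{n<N_k}\ang(V_n,W^*)\le C_1\sum_{3i<N_k}\ang(V_{3i},W^*)+o(N_k)
\]
with $C_1$ independent of $V$. Since $W^*$ is the only fixed point of $J$ in the compact space $\cG(s,d)$, there is $C_2$ with $\ang(U,W^*)\le c/C_1+C_2\ang(U,JU)$ for all $U$. With $c'=c/(2C_1C_2)$, condition \eqref{eq:lost} therefore implies
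\begin{equation}\label{eq:gain}
\sum_{3i<N_k}\ang(V_{3i},JV_{3i})\ge c'N_k\qquad\text{for every orbit $V$ of $\tilde A$ and all }k\ge k_0(V).
\end{equation}
Choose an orthogonal matrix $R$ with $0<\ang(RW^*,W^*)\le c'$. Then
\[
a=\min_{U\in\cG(s,d)}\big[\ang(U,JU)+\ang(JU,RJU)\big]>0 .
\]
Fix an integer $b\ge\max\{1,3c'/a\}$, and pass to a subsequence with $N_{k+1}>bN_k$. Put $R_i=I$ if $N_k\le3i<bN_k$ for some $k$, and $R_i=R$ otherwise. Define
\[
Q_{3i}=I,\qquad Q_{3i+1}=J\hat A_{3i}^{-1},\qquad Q_{3i+2}=R_iJ\hat A_{3i}^{-1}\hat A_{3i+1}^{-1}.
\]
This is a kinematic transformation. The matrices of $Q\cdot\hat A$ at times $3i$ and $3i+1$ are $J$ and $R_i$.

At times $3i,\dots,3i+3$ the orbit $(Q_nW^*)$ of $Q\cdot\hat A$ takes the values $W^*,W^*,R_iW^*,W^*$. These three steps contribute at most $2c'$ to the sum of angles, and nothing if $R_i=I$. Evaluating the average at $N=bN_k$, we find
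\[
\min\Sigma_s(Q\cdot\hat A)\le\frac{2c'}{3b}.
\]
Now let $V$ be an orbit of $\tilde A$. Along $(Q_nV_n)$, the angles at steps $3i$ and $3i+1$ are $\ang(V_{3i},JV_{3i})+o(1)$ and $\ang(JV_{3i},R_iJV_{3i})+o(1)$. Let $N_k\le N<N_{k+1}$. We use \eqref{eq:gain} before time $N_k$ and the definition of $a$ after time $bN_k$, and obtain
\[
N\alpha_N\big((Q_nV_n)\big)\ge c'N_k+\frac a3\max\{0,N-bN_k\}-o(N)\ge\frac{c'}{b}N-o(N).
\]
Hence $\min\Sigma_s(Q\cdot\tilde A)\ge c'/b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Conditions (a) and (c) are invariant under kinematic similarity. So we may assume that $A$ is in normal form.

(b)$\Rightarrow$(c). Write $\tilde A=Q\cdot(A+F)$ as in Proposition \ref{prop:decouple}. Since $Q_n\to I$, corresponding orbits of $\tilde A$ and $A+F$ are asymptotic. By Proposition \ref{prop:decouple}(ii) and Lemma \ref{lem:trace}, it suffices to consider an orbit of $A$ or of $A+F$ which splits along the clusters. Keep its components in the neutral clusters, where the two systems agree. Replace every other component by any orbit of the same dimension $t$ of the corresponding block of the other system. These dimensions satisfy \eqref{eq:range}. By (b) and \eqref{eq:split}, the new orbit is asymptotic in the mean to the given one.

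(c)$\Rightarrow$(a). Asymptotics in the mean are preserved by kinematic transformations, so this follows from \eqref{eq:alpharho}.

(a)$\Rightarrow$(b). Suppose $A^j$ is not $p$-synchronizing in a dimension $t$ satisfying \eqref{eq:range}. Then $d_j\ge2$, so $A^j$ is a cluster. Apply Proposition \ref{prop:collapse} to $A^j$. This gives $\hat A^j$, $\tilde A^j$, an orbit $W^j$ of $\hat A^j$, times $N_k$ and a constant $c$. Let $\hat A$ and $\tilde A$ arise from $A$ by replacing its $j$-th block with $\hat A^j$ and $\tilde A^j$.

By \eqref{eq:range}, the system formed by the remaining blocks has an orbit $W'$ of dimension $s-t$. Then $W=W^j\oplus W'$ is an orbit of $\hat A$ in $\cG(s,d)$. By Proposition \ref{prop:decouple}(ii) and Lemma \ref{lem:trace}, every orbit of $\tilde A$ is asymptotic to an orbit $V^j\oplus V'$, where $V^j$ is an orbit of $\tilde A^j$ and $V'$ is an orbit of the remaining blocks. By \eqref{eq:split}, its distance from $W_n$ is $\pi/2$ if $\dim V^j\ne t$, and at least $\ang(V^j_n,W^j_n)$ otherwise. Hence \eqref{eq:lost} holds for the full systems.

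Proposition \ref{prop:detect} yields $Q$ with $\min\Sigma_s(Q\cdot\hat A)<\min\Sigma_s(Q\cdot\tilde A)$. At least one of these two numbers differs from $\min\Sigma_s(Q\cdot A)$, so (a) fails. \qed

\section{Special classes of systems}\label{sec4}

\subsection{Scalar blocks and a converse of Levinson's theorem}

If all blocks of a $p$-normal form are scalar, then $\Sigma_s$ is $p$-rough for every $s$. For example, suppose the dichotomy spectrum has $d$ components, as the computations in \cite{BH24} indicate for the Lorenz system. The spectral bundles are then exponentially separated lines, and $\Sigma_s$ survives every perturbation that tends to zero.

For $p=1$, a normal form with scalar blocks is a diagonal system satisfying Levinson's dichotomy condition. An example is $\diag(a_n,b_n)$ with $|a_n|\ge|b_n|$, however the entries oscillate. The implication (ii)$\Rightarrow$(iii) below is therefore the theorem of \cite{L48,BL87}. The corollary shows that its hypothesis is also necessary.

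\begin{corollary}\label{cor:levinson}
The following are equivalent, and they imply that $\Sigma_s$ is $1$-rough at $A$ for all $s$.
\begin{itemize}
\item[(i)] The defects $D_1,\dots,D_{d-1}$ are bounded.
\item[(ii)] $A$ has a $1$-normal form with scalar blocks.
\item[(iii)] Every $1$-perturbation of $A$ equals $Q\cdot A$ for some $Q$ with $Q_n\to I$.
\item[(iv)] Every $1$-perturbation of $A$ is kinematically similar to $A$.
\end{itemize}
\end{corollary}
\begin{proof}
All four conditions are invariant under kinematic similarity, so let $A$ be in normal form. If all blocks are scalar, then Lemma \ref{lem:defect} gives (i), and Proposition \ref{prop:decouple}(i) gives (iii) and hence (iv).

If $d_j\ge2$ for some $j$, put $r=d_1+\dots+d_{j-1}+1$. By separation, $\omega_r(\Phi(n,m))$ agrees up to bounded factors with $\|\Phi^j(n,m)\|\prod_{i<j}|\det\Phi^i(n,m)|$ for $n\ge m$. Since $D_1$ is unbounded for $A^j$, (i) fails. Next apply Lemma \ref{lem:gap} repeatedly to $A^j$, with costs $2^{-k}$ and with $\Gamma$ large compared with the effect of the earlier kicks. We get a $1$-perturbation for which $\|\tilde\Phi^j_n\|/\|\Phi^j_n\|$ is unbounded. Then $\omega_r(\tilde\Phi_n)/\omega_r(\Phi_n)$ is unbounded, and (iv) fails.
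\end{proof}

\subsection{Systems reducible to a constant matrix}

For an invertible matrix $M$, let $\cW^\lambda$ be the real invariant subspace belonging to the eigenvalues of modulus $\lambda$, and put $M_\lambda=M|_{\cW^\lambda}$. We use the real multiplicative Jordan decomposition
\begin{equation}\label{eq:jordan}
M=\Omega P=P\Omega,\qquad\sup_{n\in\mathbb Z}\|\Omega^n\|<\infty,\qquad\lambda^{-1}P|_{\cW^\lambda}\text{ unipotent}.
\end{equation}

\begin{corollary}\label{cor:const}
Let $A$ be kinematically similar to the constant system $M$, and let $1\le s\le d-1$.
\begin{itemize}
\item[(i)] $\Sigma_s$ is $1$-rough at $A$ if and only if each $M_\lambda$ is semi-simple or is a single Jordan block with a real eigenvalue.
\item[(ii)] For $1<p\le\infty$, $\Sigma_s$ is $p$-rough at $A$ if and only if each $M_\lambda$ is a single Jordan block with a real eigenvalue, size one being allowed.
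\end{itemize}
\end{corollary}
\begin{proof}
Since $M=(\Omega^n)\cdot P$, we may replace $M$ by $P$, whose Jordan blocks have the same sizes as those of $M$ over $\mathbb C$. The blocks $P|_{\cW^\lambda}$, ordered by decreasing $\lambda$, are exponentially separated. Consider one of them, written as $\lambda J$ with $J$ unipotent of size $b$.

The block is $p$-irreducible for $p>1$, because $\|J^n\|\|J^{-n}\|$ grows only polynomially. Let $p=1$. If $J=I$, the block splits into scalar blocks. If $J\ne I$ and $0<r<b$, then $J$ does not fix every $r$-plane. The $r$-th exterior power of $J^n$ is thus a nonconstant polynomial in $n$, and $D_r(0,n,2n)\to\infty$. So the block is $1$-irreducible.

If $J$ has several Jordan blocks, it has two different invariant subspaces in each dimension $0<t<b$, and it is not synchronizing in that dimension. The value $t=\min\{s,b-1\}$ satisfies \eqref{eq:range}. If $J$ is a single Jordan block, Lemma \ref{lem:unip} shows that the only invariant probability measure on $\cG(t,b)$ is the point mass at the invariant subspace. Along any orbit of a $p$-perturbation, every weak limit of the empirical measures is invariant. All such orbits are therefore asymptotic in the mean to that subspace. Now apply Theorem \ref{thm:main}.
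\end{proof}

A system with a CED \eqref{eq:ced} equals $Q\cdot M$, where $M=\sum_k\lambda_k\cP_{0,k}$ and $Q_n=\sum_k\lambda_k^{-n}\Phi_n\cP_{0,k}$. The invariance theorem of \cite{BH24} is thus the semi-simple case of (i). By (ii), it extends to some $p>1$ if and only if all projectors have rank one, and then it extends to $p=\infty$.

\section{Roughness and semicontinuity in fixed coordinates}\label{sec5}

\subsection{Illustrative examples}

In particular coordinates, the spectrum can persist for reasons unrelated to the dynamics.

\begin{example}\label{ex:skew}
Let $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and put
\[
A_n=\begin{pmatrix}0&-B_n^\top\\B_n&0\end{pmatrix},\qquad B_n=J\ \ (n\text{ even}),\qquad B_n=I\ \ (n\text{ odd}).
\]
The $A_n$ are skew-symmetric and turn every line by $\pi/2$. Hence $\Sigma_1(\tilde A)=\{\pi/2\}$ whenever $\tilde A_n-A_n\to0$. On the other hand, $A_1A_0=-\diag(J,J^\top)=-P^2$, where $P$ is unipotent with two Jordan blocks of size two. The sequence $Q_n=\Phi_nP^{-n}$ is periodic and $A=Q\cdot P$. By Corollary \ref{cor:const}, for each $p$ there are coordinates in which $\Sigma_1$ does not persist.
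\end{example}

The next example shows that $\Sigma_s$ is not upper semicontinuous in general.

\begin{example}\label{ex:reflect}
Divide $\N_0$ into consecutive intervals of lengths $L_k=2\lceil e^{\sqrt k}\rceil$. On the $k$-th interval let $A_n$ be the reflection of $\R^2$ in the first coordinate axis if $k$ is odd, and in the diagonal if $k$ is even. This system is orthogonal, so it has a CED.

Each line returns to its initial position at the end of every interval. If it turns by $\beta$ per step on the odd intervals, it turns by $\frac\pi2-\beta$ per step on the even ones. Since $L_{k+1}/L_k\to1$, we get $\Sigma_1(A)=\{\pi/4\}$.

Now follow a line that lies on the mirror at the end of interval $k-1$. During the first $T_k=\lceil L_k/k\rceil$ steps of interval $k$, compose each reflection with a rotation by $\pi/(4T_k)$ that moves the line towards the new mirror. The line then rests on that mirror for the remainder of the interval, and so $0\in\Sigma_1(\tilde A)$. The perturbation lies in $\ell^p$ for all $p>1$, because $\sum_kT_k^{1-p}<\infty$. Deleting finitely many of its terms makes its supremum norm arbitrarily small without changing $\Sigma_1(\tilde A)$.
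\end{example}

\subsection{Constant matrices}

Upper semicontinuity with respect to a parameter of the two-dimensional normal form was known from \cite{BH23,BH24}. The following theorem covers all constant matrices and time-dependent perturbations. We use a result of Shayman \cite{S82}: the invariant subspaces of a given dimension of a real nilpotent operator form a connected subset of the Grassmannian.

\begin{theorem}\label{thm:fixed}
Let $M$ be invertible and $1\le s\le d-1$.
\begin{itemize}
\item[(i)] $\Sigma_s(M)$ is a finite union of compact intervals, which may be points. For each $\eps>0$ there is $\delta>0$ such that $\Sigma_s(\tilde A)$ lies in the $\eps$-neighborhood of $\Sigma_s(M)$ whenever $\sup_n\|\tilde A_n-M\|\le\delta$. In particular, $\tilde A_n\to M$ implies $\Sigma_s(\tilde A)\subseteq\Sigma_s(M)$.
\item[(ii)] Let $1<p\le\infty$. Then $\Sigma_s(\tilde A)=\Sigma_s(M)$ for all $p$-perturbations $\tilde A$ of $M$ if and only if $\Sigma_s(M)$ is finite.
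\end{itemize}
\end{theorem}
\begin{proof}
We use \eqref{eq:jordan}. The powers of $\Omega$ are equidistributed in their closure $\mathbb T$, which is a compact group. For each $U\in\cG(s,d)$, the averages $\alpha_N$ along $(\Omega^nU)$ therefore converge to
\[
g(U)=\int_{\mathbb T}\ang(hU,h\Omega U)\,dh,
\]
a continuous function of $U$. For dimensions $\bt=(t_\lambda)$ with $0\le t_\lambda\le\dim\cW^\lambda$ and sum $s$, let $\cD_\bt$ be the compact set of subspaces $\bigoplus U^\lambda$ with $U^\lambda\subseteq\cW^\lambda$ and $\dim U^\lambda=t_\lambda$. Let $\cF_\bt$ consist of its $P$-invariant elements. By Shayman's theorem $\cF_\bt$ is connected, so $I_\bt=g(\cF_\bt)$ is a compact interval. Since $M$ acts on $\cF_\bt$ as $\Omega$ does, $I_\bt\subseteq\Sigma_s(M)$.

(i) Lemma \ref{lem:unip} gives $\dist(M^nU,\cF_\bt)\to0$ for $U\in\cD_\bt$. Every $M$-invariant probability measure $\mu$ on $\cD_\bt$ is thus carried by $\cF_\bt$, and
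\begin{equation}\label{eq:measure}
\int\ang(U,MU)\,d\mu=\int g\,d\mu\in I_\bt .
\end{equation}
Consider sequences $(U_n)$ in $\cD_\bt$ with $\ang(U_{n+1},MU_n)\le\eta$. If $\eta$ is small enough, all accumulation points of their averages $\alpha_N$ lie within $\eps/2$ of $I_\bt$. Otherwise we could let $\eta\to0$ and $N\to\infty$, and extract from the empirical measures an invariant limit that violates \eqref{eq:measure}.

Apply Remark \ref{rem:small} and Lemma \ref{lem:trace} in a basis adapted to the spaces $\cW^\lambda$. Every orbit of $\tilde A$ eventually stays within $C\delta$ of such a sequence, with $\eta=C\delta$ and some $\bt$, and every $\bt$ occurs. By \eqref{eq:alpharho}, for small $\delta$ the set $\Sigma_s(\tilde A)$ lies within $\eps$ of $\bigcup_\bt I_\bt$ and comes within $\eps$ of each $I_\bt$. Taking $\tilde A=M$ shows that $\Sigma_s(M)=\bigcup_\bt I_\bt$. If $\tilde A_n\to M$, we may alter finitely many matrices, so every $\eps$ is admissible. Then $\Sigma_s(\tilde A)$ is contained in $\Sigma_s(M)$ and meets each $I_\bt$.

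(ii) If $\Sigma_s(M)$ is finite, each $I_\bt$ is a point, and equality follows from the last statement. For the converse it suffices to find one $p$-perturbation with finite spectrum.

Choose a real Jordan basis of $P$, with blocks ordered by nonincreasing eigenvalue. Let $H_n$ act on the $k$-th block as multiplication by $(n+1)^{-2dk}$. Then $H_n$ commutes with $P$, and $\tilde\Phi_n=\Omega^nH_nP^n$ belongs to the system
\[
\tilde A_n=\Omega^{n+1}H_{n+1}H_n^{-1}\Omega^{-n}P=M+O(1/n).
\]
This is a $p$-perturbation for all $p>1$. In the Jordan basis, the blocks of $H_nP^n$ satisfy $\gamma_{ij}(n,0)=O(n^{-2})$ for $i<j$. By Lemmas \ref{lem:trace} and \ref{lem:unip}, each sequence $H_nP^nV_0$ converges to a direct sum $U$ of invariant subspaces of the Jordan blocks. There are only finitely many such $U$. The orbit $(\tilde\Phi_nV_0)$ is asymptotic to $(\Omega^nU)$, so its averages converge to $g(U)$. Hence $\Sigma_s(\tilde A)$ is finite.
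\end{proof}

\end{document}
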